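# A short proof of the Varvaruca–Weiss theorem on the Stokes conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varvaruca and Weiss classified the stagnation points of two-dimensional gravity water waves without assuming symmetry, monotonicity or isolated singularities. We give a short proof of both of their main theorems. At a degenerate point, the square of the blow-up limit solves a linear equation, and weak convergence suffices to derive it. Compensated compactness is therefore not needed. Apart from textbook facts, the only outside result we use is the regularity of flat free boundaries. As in the original proof, it is needed only for the final $C^1$ statement.

## 1. The theorem

Write $z=x+iy=\rho e^{i\theta}$. As in [VW, §3], we reflect the physical picture, so that $u(x,y)=\psi(x,-y)$, where $\psi$ is the stream function. Let $\Omega\subset\mathbb R^2$ be a bounded domain. For $u\ge0$ put
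$$D=\{u>0\},\qquad \Gamma=\Omega\cap\partial D,\qquad \Gamma^+=\Gamma\cap\{y>0\},\qquad S=\Gamma\cap\{y=0\}.$$
The points of $S$ are the *stagnation points*.

Following [VW, Definition 3.2], a nonnegative $u\in C(\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ is a *weak solution* if:

- $u=0$ for $y\le0$, and $u$ is harmonic in $D$;
- outside a relatively closed set $Z$ with $\mathcal H^1(Z)=0$, the set $\Gamma^+$ is locally a $C^{2,\alpha}$ arc, near which $u$ is $C^1$ on $\overline D$ and on which $|\nabla u|^2=y$.

As in [VW], we assume throughout that
$$|\nabla u|^2\le y\quad\text{in }D.\tag{1}$$

Let $K=\{\pi/6<\theta<5\pi/6\}$. The model profiles are
$$U=\tfrac{\sqrt2}{3}\rho^{3/2}\cos\big(\tfrac32(\theta-\tfrac\pi2)\big)\mathbf 1_K,\qquad V_N=\sqrt{2/\pi}\,\rho^N|\sin N\theta|\,\mathbf 1_{\{y>0\}}.$$
Given $z_0\in S$, set
$$H(r)=\int_0^{2\pi}u(z_0+re^{i\theta})^2d\theta,\qquad u_r(z)=\frac{u(z_0+rz)}{r^{3/2}},\qquad v_r(z)=\frac{u(z_0+rz)}{\sqrt{H(r)}}.$$
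Here $H(r)>0$ by the maximum principle. Limits in $r$ are taken as $r\searrow0$.

**Theorem.** *Let $u$ be a weak solution satisfying (1). There is a set $\Sigma\subset S$, locally finite in $\Omega$, with the following properties.*

**(a)** *If $z_0\in S\setminus\Sigma$, then $u_r\to U$ locally uniformly and strongly in $W^{1,2}_{\rm loc}(\mathbb R^2)$, and $\mathbf 1_{\{u_r>0\}}\to\mathbf 1_K$ in $L^1_{\rm loc}(\mathbb R^2)$. Moreover, $z_0$ is isolated in $S$.*

**(b)** *If $z_0\in\Sigma$, there is an integer $N\ge2$ such that $v_r\to V_N$ strongly in $W^{1,2}_{\rm loc}(\mathbb R^2)$, and $r^{-\beta}u(z_0+r\,\cdot)\to0$ in $L^2_{\rm loc}(\mathbb R^2)$ for every $\beta<N$.*

**(c)** *Every neighbourhood of a point of $\Sigma$ contains infinitely many connected components of $\{u=0\}$.*

**(d)** *Near $z_0\in S\setminus\Sigma$, the free boundary $\Gamma$ is the union of two graphs over the $x$-axis. They are $C^1$ up to $z_0$, where the left one has slope $-1/\sqrt3$ and the right one has slope $1/\sqrt3$.*

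By (a), $S$ is at most countable and can accumulate in $\Omega$ only at points of $\Sigma$. So (a) and (b) give **Theorem B** of [VW]. If $\{u=0\}$ has locally finitely many components, then $\Sigma=\emptyset$ by (c). Then $S$ is locally finite, and (a) and (d) give **Theorem A** of [VW].

The arXiv version of [VW] prints the degenerate profile on the whole circle. Since $u$ vanishes in a half-plane, it must be read as $V_N$, which is the form used in [VW2].

### Previous results

Amick, Fraenkel and Toland [AFT] and Plotnikov [P] proved the Stokes conjecture at isolated stagnation points of symmetric monotone waves. Varvaruca and Weiss [VW] removed these assumptions, and later work builds on their proof.

- Vorticity is treated in [VW2] and by Du and Yang [DY].
- McCurdy [Mc] excluded cusps under the weaker bound $|\nabla u|^2\le Cy$. Du, Pu and Yang [DPY] did so in all dimensions, using a weighted isoperimetric inequality.
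- Du, Yang and Zhang [DYZ] proved that weaker bound for all variational solutions. They then apply the compactness and frequency theory of [VW].
- For the Bernoulli problem without gravity, Kriventsov and Weiss [KW] avoid concentration compactness when the blow-up is one-dimensional.

### What is new

The contribution is the proof. We know of no earlier proof of Theorem B that avoids compensated compactness.

| Step | In [VW] | Here |
|---|---|---|
| Homogeneity of blow-ups | Weiss formula, nonlinear frequency formula, and a compactness argument for the air term (§§3, 6–8) | One identity, (8), with a constant parameter |
| Degenerate profile | Strong convergence first, from the Hardy-space theorem of Evans and Müller [EM] (§§9–10) | The linear equation $\partial_\theta\Delta(v^2)=0$; strong convergence follows afterwards |
| No cusps, and no water in the air sector | A weighted length comparison for cusps (Lemma 4.4) | One inequality, $m''\ge m^{1/5}$, for both |
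| $C^1$ branches | Adaptation of the proof of a parabolic flatness theorem (§11) | Direct application of the elliptic theorem [DS] |

Two conclusions are slightly stronger than in [VW]. The convergence in (b) is strong in all of $W^{1,2}_{\rm loc}(\mathbb R^2)$, and (d) needs no assumption on the components of $\{u=0\}$.

Several ideas are borrowed. For $\lambda=3/2$, identity (8) is the Weiss-type formula of [W, VW]. Freezing $\lambda$ at the value of the frequency recovers the frequency formula of [VW]. Families of Weiss energies were used by Garofalo and Petrosyan [GP] for the thin obstacle problem. Principle (C) below comes from [CV] and is used in [VW] for the rescalings $u_r$. The classification of $3/2$-homogeneous limits, and the ideas behind (c) and the local finiteness of $\Sigma$, follow [VW]. The height of the free boundary, used in Lemma 3, also plays a role in [Mc]. Everything we need from these sources is proved below.

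## 2. Identities

Call $v$ *admissible* if it is nonnegative, continuous, in $W^{1,2}_{\rm loc}$, and harmonic where it is positive. Such a function is subharmonic. Testing $\Delta v=0$ with $\eta(v-\varepsilon)^+$ and letting $\varepsilon\to0$ gives
$$\Delta(v^2)=2|\nabla v|^2.\tag{2}$$
Thus $\int\eta|\nabla v|^2=\frac12\int v^2\Delta\eta$ for all $\eta\in C_c^\infty$, which yields:

**(C)** *A sequence of admissible functions that is bounded in $L^2_{\rm loc}$ is bounded in $W^{1,2}_{\rm loc}$. If it converges in $L^2_{\rm loc}$ to an admissible function, then it converges strongly in $W^{1,2}_{\rm loc}$.*

We also use the slicing inequality
$$\int_{\Gamma^+}\phi\,d\mathcal H^1\ge\int_{\mathbb R}\ \sum_{z\in\Gamma^+,\ f(z)=t}\phi(z)\,dt\tag{3}$$
for Borel $\phi\ge0$ and $1$-Lipschitz $f$. It follows from the area formula.

Let $a=\mathbf 1_{\{y>0\}}-\mathbf 1_D$ be the indicator of the air in $\{y>0\}$, and let
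$$M(u)=2\nabla u\otimes\nabla u-|\nabla u|^2\,\mathrm{Id}.$$

**Lemma 1.** *Let $\sigma$ be $\mathcal H^1$ restricted to $\Gamma^+$. In the sense of distributions,*
$$\Delta u=\sqrt y\,\sigma\quad\text{and}\quad|\nabla a|=\sigma\qquad\text{in }\Omega\cap\{y>0\},\tag{4}$$
$$\operatorname{div}M(u)=-y\nabla a\qquad\text{in }\Omega.\tag{5}$$

*Proof.* The set $D$ lies on only one side of each regular arc, since otherwise the nonnegative $C^1$ function $u$ would have zero gradient on the arc. So $\nabla u=\sqrt y\,n$ there, where $n$ is the inner normal. In $D$, both $\nabla u$ and $M(u)$ are divergence free. Away from $Z\cup\{y=0\}$, the divergence theorem therefore gives
$$\Delta u=\sqrt y\,\sigma,\qquad\nabla a=-n\sigma,\qquad\operatorname{div}M(u)=yn\sigma .$$

Now take a test function supported in $\{y>0\}$. The part of $Z$ in its support can be covered by finitely many discs with arbitrarily small sum of radii. This gives cutoffs $0\le\zeta_k\le1$ that vanish near that part, tend to $1$ off $Z$, and satisfy $\|\nabla\zeta_k\|_{L^1}\to0$. Multiply the test function by $\zeta_k$. The terms containing $\nabla\zeta_k$ tend to zero, because $\nabla u$, $a$ and $M(u)$ are bounded. Fatou's lemma in the first identity shows that $\sigma$ is locally finite in $\{y>0\}$. Dominated convergence then extends all three identities across $Z$.

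Finally, (5) can be written as $\operatorname{div}(M(u)+ya\,\mathrm{Id})=a\nabla y$. The matrix on the left is $O(y^+)$ by (1). Cutting off the test function in the layer $\varepsilon<y<2\varepsilon$ thus causes an error $O(\varepsilon)$, so (5) holds across $\{y=0\}$. ∎

From now on we translate the stagnation point under study to $0$, and put $r_0=\operatorname{dist}(0,\partial\Omega)$. Each $u_r$ is again a weak solution satisfying (1), and we write $D_r,\Gamma_r,a_r$ for the associated objects. By (1), the $u_r$ are locally equi-Lipschitz, and $u_r\le(y^+)^{3/2}$ in $B_{r_0/r}$.

For $0<r<r_0$ and $\lambda\in\mathbb R$, define
$$I(r)=\int_{B_r}|\nabla u|^2,\qquad A(r)=\int_{B_r}ya\ \ge0,\qquad W_\lambda(r)=r^{-2\lambda}(I-A-\lambda H).$$
Put $R_\lambda u=z\cdot\nabla u-\lambda u$. Write $(p_1,p_2)^\perp=(-p_2,p_1)$ and $\partial_\theta=z^\perp\cdot\nabla$. By (2), for a.e. $r$,
$$I=\tfrac12rH'=\int_{\partial B_r}u\,(z\cdot\nabla u)\,d\theta.\tag{6}$$
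Consequently
$$\tfrac12r\,(r^{-2\lambda}H)'=W_\lambda+r^{-2\lambda}A.\tag{7}$$

The next two identities are the radial and angular components of (5).

**Lemma 2.** *For every $\lambda$, the function $W_\lambda$ is locally Lipschitz on $(0,r_0)$, and*
$$r^{2\lambda+1}W_\lambda'=2\int_{\partial B_r}(R_\lambda u)^2d\theta+(2\lambda-3)A\qquad\text{for a.e. }r,\tag{8}$$
$$\tfrac12\partial_\theta\Delta(u^2)+y\,\partial_\theta a=2\operatorname{div}\big(R_\lambda u\,\nabla^\perp u\big)\qquad\text{in distributions.}\tag{9}$$

*Proof.* The functions $I,A,H$ are locally Lipschitz because $\nabla u$ is bounded. Test (5) with $\eta(\rho)z$. Since $M(u)$ is trace free,
$$-\int\rho\eta'\,\big(2(\partial_\rho u)^2-|\nabla u|^2\big)=\int ya\,(3\eta+\rho\eta').$$
Letting $\eta\to\mathbf 1_{[0,r]}$ gives
$$r(I-A)'=2\int_{\partial B_r}(z\cdot\nabla u)^2d\theta-3A.$$
Hence
$$r^{2\lambda+1}W_\lambda'=2\int_{\partial B_r}(z\cdot\nabla u)^2d\theta-4\lambda I+2\lambda^2H+(2\lambda-3)A,$$
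which is (8), by (6).

Since $M(u)$ is symmetric, (5) gives $\operatorname{div}(M(u)z^\perp)=-y\,\partial_\theta a$. For every vector $p$ we have $|p|^2z^\perp=(z^\perp\cdot p)p+(z\cdot p)p^\perp$. Taking $p=\nabla u$ shows that
$$M(u)z^\perp=|\nabla u|^2z^\perp-2(z\cdot\nabla u)\nabla^\perp u.$$
Take the divergence and use (2). The field $u\nabla^\perp u=\frac12\nabla^\perp(u^2)$ is divergence free, so $z\cdot\nabla u$ may be replaced by $R_\lambda u$. This gives (9). ∎

By (8), $W_\lambda$ is nondecreasing for every $\lambda\ge3/2$. We define
$$\Sigma=\{z_0\in S:\ \text{the function }W_{3/2}\text{ centred at }z_0\text{ is nonnegative on }(0,r_0)\}.$$

## 3. Regions with little water are dry

**Lemma 3.** *Let $r_k\to0$, and let $O\subset\mathbb R^2$ be a bounded open set with $|O\cap D_{r_k}|\to0$. Then on each compact subset of $O$ we have $u_{r_k}\equiv0$ for all large $k$.*

*Proof.* Write $r=r_k$. By the Lipschitz bound, $u_r\to0$ locally uniformly in $O$. So the nonnegative measures $\Delta u_r$ tend to zero on compact subsets of $O$.

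Fix $(x_0,y_0)\in O$ and put $J=[x_0-2d,x_0+2d]$. Take $d>0$ so small that $J\times[y_0-2d,y_0+2d]\subset O$ and the two strips $J\times\{d\le|y-y_0|\le2d\}$ miss the line $y=0$. In these strips the area of $D_r$ tends to zero, and so does the length of $\Gamma_r$, by (4). For large $k$, each strip therefore contains a segment $J\times\{t_\pm\}$ that neither meets $\Gamma_r$ nor lies in $D_r$. Thus $u_r$ vanishes near both segments. Define
$$m(x)=\int_{t_-}^{t_+}u_r(x,y)\,dy,\qquad x\in J.$$
Then $m''$ is the projection to the $x$-axis of the measure $\Delta u_r$ on the rectangle between the segments.

Suppose $m(x)>0$, and let $\ell>0$ be the supremum of those $y\in(t_-,t_+)$ with $u_r(x,y)>0$. Then $(x,\ell)\in\Gamma_r$, and $m(x)\le\int_0^\ell y^{3/2}dy\le\ell^{5/2}$. Hence $\sqrt\ell\ge m(x)^{1/5}$, and (3) and (4) give
$$m''\ge m^{1/5}\qquad\text{in distributions.}$$

Let $|x_1-x_0|\le d$ and $b(x)=\kappa|x-x_1|^{5/2}$, with $\kappa=(4/15)^{5/4}$, so that $b''=b^{1/5}$. For large $k$ we have $m<\kappa d^{5/2}$ on $J$, so $m<b$ at both ends of $J$. On a component of $\{m>b\}$, the function $m-b$ would be positive and convex and would vanish at both ends. This is impossible. So $m\le b$, and $m(x_1)=0$.

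Thus, for large $k$, $u_r$ vanishes on the square of side $2d$ centred at $(x_0,y_0)$. A finite covering completes the proof. ∎

## 4. Stokes corners: proof of (a)

Let $0\in S\setminus\Sigma$. The function $W=W_{3/2}$ is nondecreasing, bounded by (1), and negative somewhere. So $W(0+)$ is finite and negative. By (8), for every $L$,
$$2\int_{B_L}\rho^{-5}(R_{3/2}u_r)^2=W(Lr)-W(0+)\to0.$$
Every sequence $r\to0$ therefore has a subsequence along which $u_r$ converges locally uniformly to a function $v$ that is homogeneous of degree $3/2$. The limit is admissible, so the convergence is strong in $W^{1,2}_{\rm loc}$ by (C).

By (4), the $a_r$ are bounded in $BV_{\rm loc}(\{y>0\})$. We may thus also assume that $a_r\to a_0$ in $L^1_{\rm loc}(\mathbb R^2)$, where $a_0$ takes only the values $0$ and $1$. In the limit,
$$\operatorname{div}M(v)=-y\nabla a_0,\qquad|\nabla v|^2\le y^+,\qquad a_0=0\ \text{ on }\{v>0\}.\tag{10}$$

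Suppose $v\equiv0$. Then $a_0$ is constant in $\{y>0\}$. Since $-\int_{B_1}ya_0=W(0+)<0$, the constant is $1$. Lemma 3 now shows that $u$ vanishes near $0$, contradicting $0\in\Gamma$.

So $v\not\equiv0$. By homogeneity and harmonicity, each component of $\{v>0\}$ is a sector of opening $2\pi/3$. The upper half-plane has room for only one. Hence, for some $c>0$,
$$v=c\rho^{3/2}\sin\tfrac32(\theta-\theta_1)\quad\text{for }\theta_1<\theta<\theta_2=\theta_1+\tfrac{2\pi}3,$$
and $v=0$ elsewhere. In the sector, $\frac94c^2\rho=|\nabla v|^2\le y$, so $0<\theta_1<\theta_2<\pi$.

By (10), $a_0$ is constant on each of the two remaining sectors of the upper half-plane. Across each edge, (10) gives the jump condition $\frac94c^2\rho=ya_0$, where $a_0$ denotes the adjacent constant. So both constants equal $1$, and
$$\sin\theta_1=\sin\theta_2=\tfrac94c^2.$$
This forces $\theta_1=\pi/6$ and $c=\sqrt2/3$. Thus $v=U$ and $a_0=\mathbf 1_{\{y>0\}}-\mathbf 1_K$. The limit does not depend on the subsequence, which proves the convergence claims.

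Uniform convergence and Lemma 3 now give, for each compact set $E$ and all small $r$,
$$u_r>0\text{ on }E\ \text{ if }E\subset K,\qquad u_r=0\text{ on }E\ \text{ if }E\cap\overline K=\emptyset.\tag{11}$$
In particular $u_r$ vanishes near $\pm1$. So $\pm r\notin S$ for all small $r$, and $0$ is isolated in $S$. ∎

## 5. Degenerate points

### Proof of (b)

Let $0\in\Sigma$, and put
$$\lambda=\inf_{0<r<r_0}\frac{I-A}{H}\ \ge\frac32,\qquad h(r)=r^{-2\lambda}H(r).$$

*Step 1: estimates.* We have $W_\lambda\ge0$, so $h$ is nondecreasing by (7). If $\mu>\lambda$, then $W_\mu$ is negative at some radius, and hence at all smaller radii. The inequality $W_\mu<0$ says that $W_\lambda<(\mu-\lambda)h$. Therefore
$$0\le W_\lambda(r)=o(h(r)).$$

The number $\sqrt{h(r)}$ is the $L^2(d\theta)$ norm of $r^{-\lambda}u(re^{i\theta})$, and the $r$-derivative of this function is $r^{-\lambda-1}R_\lambda u$. So (8) gives $2r\,|(\sqrt h)'|^2\le W_\lambda'$. By Cauchy–Schwarz, for fixed $0<s<1$,
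$$\Big(\sqrt{h(r)}-\sqrt{h(sr)}\Big)^2\le\tfrac12\log(1/s)\,W_\lambda(r)=o(h(r)).$$
Thus $h(sr)/h(r)\to1$, first for $s<1$ and then for every $s>0$. For each $L>0$ it follows that
$$\int_{B_L}v_r^2=\int_0^Ls^{2\lambda+1}\frac{h(sr)}{h(r)}\,ds\to\int_0^Ls^{2\lambda+1}ds,\tag{12}$$
$$2\int_{B_L}\rho^{-2\lambda-2}(R_\lambda v_r)^2\le\frac{W_\lambda(Lr)}{h(r)}\to0,\tag{13}$$
$$\frac{r^3}{H(r)}\int_{B_1}ya_r=\frac{A(r)}{H(r)}\le C_\lambda\frac{h(2r)-h(r)}{h(r)}\to0.\tag{14}$$
For (13), integrate (8) over $(0,Lr)$. For (14), integrate $h'(t)\ge2t^{-2\lambda-1}A(r)$ over $r<t<2r$. This inequality follows from (7), because $A$ is nondecreasing.

*Step 2: the limit.* By (12) and (C), the $v_r$ are bounded in $W^{1,2}_{\rm loc}(\mathbb R^2)$. Let $v$ be a weak limit along a sequence $r\to0$. Then $v_r\to v$ in $L^2_{\rm loc}$ by Rellich's theorem. By (13), $R_\lambda v=0$, so $v=\rho^\lambda g(\theta)$ with $g\in W^{1,2}(\mathbb S^1)$. We have $g\ge0$ and $g=0$ on $[\pi,2\pi]$, and (12) gives $\int g^2d\theta=1$.

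Apply (9) to $u_r$ and multiply by $r^3/H(r)$:
$$\tfrac12\partial_\theta\Delta(v_r^2)+y\,\partial_\theta\Big(\frac{r^3}{H(r)}a_r\Big)=2\operatorname{div}\big(R_\lambda v_r\,\nabla^\perp v_r\big).$$
Each term passes to the limit in distributions on $B_1\cap\{y>0\}$:

- $v_r^2\to v^2$ in $L^1$;
- $r^3a_r/H(r)\to0$ in $L^1_{\rm loc}$, by (14);
- $R_\lambda v_r\,\nabla^\perp v_r\to0$ in $L^1$, by (13) and the $L^2$ bound on $\nabla v_r$.

Hence $\partial_\theta\Delta(v^2)=0$ there. For $G=g^2$ this reads $(G''+4\lambda^2G)'=0$ on $(0,\pi)$, so
$$G=c_0+c_1\cos2\lambda\theta+c_2\sin2\lambda\theta .$$
Since $g(0)=0$, we have $G(\theta)\le\theta\int_0^\theta(g')^2=o(\theta)$ as $\theta\searrow0$. Thus $c_0+c_1=c_2=0$, and $G=2c_0\sin^2\lambda\theta$. The conditions $G(\pi)=0$ and $\int G=1$ force $\lambda$ to be an integer $N$, and $2c_0=2/\pi$. Since $\lambda\ge3/2$, we have $N\ge2$.

So $v=V_N$, whichever sequence was chosen. As $V_N$ is admissible, (C) shows that $v_r\to V_N$ strongly in $W^{1,2}_{\rm loc}(\mathbb R^2)$.

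Finally, $H(r)=O(r^{2N})$ because $h$ is nondecreasing. Hence $r^{-\beta}u(r\,\cdot)=r^{-\beta}\sqrt{H(r)}\,v_r\to0$ in $L^2_{\rm loc}$ for every $\beta<N$. ∎

### Proof that $\Sigma$ is locally finite

Suppose that points $x_k\in\Sigma\setminus\{0\}$ converge to $0\in\Omega$. Then $0\in S$, and $0\in\Sigma$ by (a). Passing to a subsequence, write $x_k=r_k\xi$ with $r_k>0$ and a fixed $\xi\in\{1,-1\}$.

By (7) centred at $x_k$, with $\lambda=3/2$, the function $t\mapsto t^{-3}\int_0^{2\pi}u(x_k+te^{i\theta})^2d\theta$ is nondecreasing. For large $k$, the rescalings $v_{r_k}$ centred at $0$ therefore satisfy
$$\int_{B_s(\xi)}v_{r_k}^2\le s^5\int_{B_1(\xi)}v_{r_k}^2\qquad(0<s<1).$$
By (b), $\int_{B_s(\xi)}V_N^2=O(s^5)$. But $V_N$ is comparable to $y^+$ near $\xi$, so this integral is comparable to $s^4$. This is a contradiction. ∎

### Proof of (c)

Let $0\in\Sigma$ and $p=e^{i\pi/N}$. Since $N\ge2$, we can fix $\delta>0$ with $\overline{B_{2\delta}(p)}\subset\{y>0\}$. The limit $V_N$ is not harmonic in $B_\delta(p)$, so $\Gamma_r$ meets $B_\delta(p)$ for all small $r$.

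On the other hand, $u_r\to0$ in $L^2_{\rm loc}$ by (b). So (4) gives $\mathcal H^1(\Gamma_r\cap B_{2\delta}(p))\to0$. By (3), for small $r$ some circle $\partial B_s(p)$ with $\delta<s<2\delta$ misses $\Gamma_r$. By the maximum principle, $u_r$ is positive somewhere on this circle, and hence on all of it. The circle encloses a zero of $u_r$, and therefore a whole component of $\{u_r=0\}$.

Thus $B_{2\delta r}(rp)$ contains a component of $\{u=0\}$ for every small $r$. Every neighbourhood of $0$ contains infinitely many disjoint discs of this form. ∎

## 6. The two branches: proof of (d)

Let $w\ge0$ be continuous, and harmonic where it is positive. It satisfies $|\nabla w|=Q$ on its free boundary *in the viscosity sense* if the following holds. Let $q$ be a free boundary point, and let $\varphi\in C^2$ satisfy $\varphi(q)=0$ and $\nabla\varphi(q)\ne0$. If $\varphi^+\le w$ near $q$, then $|\nabla\varphi(q)|\le Q(q)$. If $\varphi^+\ge w$ near $q$, then $|\nabla\varphi(q)|\ge Q(q)$.

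We use the standard regularity theorem for flat free boundaries, which goes back to [AC]. It will be applied only away from stagnation points.

**Flatness theorem** (De Silva [DS, Theorem 1.1], with the uniform bound given by its proof). *There are universal constants $\varepsilon,\gamma,C>0$ with the following property. Let $w$ be such a viscosity solution in $B_1$, with $0\in\partial\{w>0\}$, $Q(0)=1$ and $\operatorname{Lip}Q\le\varepsilon$. Suppose that, for a unit vector $n$,*
$$(z\cdot n-\varepsilon)^+\le w(z)\le(z\cdot n+\varepsilon)^+\quad\text{in }B_1.\tag{15}$$
*Then in $B_{1/2}$ the free boundary is a graph in the direction $n$, with $C^{1,\gamma}$ norm at most $C$.*

*Step 1: $|\nabla u|=\sqrt y$ on $\Gamma^+$ in the viscosity sense.* Let $q\in\Gamma^+$, and let $\varphi$ be as above. If $\varphi^+\le u$ near $q$, then (1) gives $|\nabla\varphi(q)|\le\sqrt{y(q)}$.

Suppose instead that $u\le\varphi^+$ near $q$. Every small circle about $q$ contains an arc on which $u=0$. By the maximum principle it also contains a point of $D$. So it meets $\Gamma$ at least twice, and (3) gives $\mathcal H^1(\Gamma\cap B_t(q))\ge2t$ for small $t$. By (4), as $s\to0$,
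$$2s|\nabla\varphi(q)|+o(s)\ge\int_0^{2\pi}u(q+se^{i\theta})\,d\theta=\int_0^s\frac{\Delta u(B_t(q))}{t}\,dt\ge2s\sqrt{y(q)-s}.$$
Hence $|\nabla\varphi(q)|\ge\sqrt{y(q)}$.

*Step 2: flatness.* Let $0\in S\setminus\Sigma$, let $p=e^{i\pi/6}$, and let $n$ be the inner normal of $K$ at $p$. By (11), there are points $q_r\in\Gamma_r$ with $q_r\to p$. For small $\delta>0$, put
$$w_r(z)=\frac{u_r(q_r+\delta z)}{\delta\sqrt{y(q_r)}}.$$
By Step 1, $w_r$ is a viscosity solution in $B_1$ with $Q=(1+\delta y/y(q_r))^{1/2}$. Thus $Q(0)=1$ and $\operatorname{Lip}Q=O(\delta)$. By (a), uniformly in $B_1$,
$$w_r(z)\to\sqrt2\,\delta^{-1}U(p+\delta z)=(z\cdot n)^++O(\delta).$$

Fix $\delta$ small enough. Then for all small $r$ we have $\operatorname{Lip}Q\le\varepsilon$ and $|w_r-(z\cdot n)^+|\le\varepsilon/2$. By (11), we also have $w_r=0$ where $z\cdot n\le-\varepsilon/2$. These facts imply (15).

So, in $B_{\delta/4}(p)$, the sets $\Gamma_r$ are graphs over the edge of $K$ with uniformly bounded $C^{1,\gamma}$ norm. By (11) they converge to that edge uniformly, and hence in $C^1$. For small $r$ they are therefore also graphs over the $x$-axis, with slopes tending uniformly to $1/\sqrt3$.

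*Step 3: conclusion.* By (11), the polar angle of $z\in\Gamma\cap\{x\ge0\}$, $z\neq0$, tends to $\pi/6$ as $z\to0$. Fix a sufficiently small disc $B$ about $0$. For small $x>0$, put $r=2x/\sqrt3$. Then all points of $\Gamma\cap B$ with abscissa $x$ lie in $rB_{\delta/4}(p)$.

By Step 2, there is exactly one such point $(x,f(x))$. The function $f$ is $C^1$, with $f(x)\to0$ and $f'(x)\to1/\sqrt3$ as $x\searrow0$. So $f$ is $C^1$ up to $0$. The reflection $x\mapsto-x$ gives the left branch. This proves (d) and completes the proof of the theorem. ∎
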